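\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of a sharpened triangle inequality]
{A short proof of the Carlen--Frank--Ivanisvili--Lieb sharpening of the
triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlen, Frank, Ivanisvili and Lieb answered a question of Carbery by
estimating $\|f+g\|_p^p$ in terms of $\|f\|_p^p+\|g\|_p^p$ and the overlap
$\|fg\|_{p/2}$, for every real $p\neq0$. Their proof rests on an inequality for
two numbers, which they verify by a long case analysis. We give a short,
self-contained proof of the whole theorem, including the cases of equality and
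the sharpness of the exponent. The inequality for numbers follows from one
differential identity and Rolle's theorem, and the passage to functions is
Jensen's inequality applied to the bound itself.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

For $p\geq1$, the convexity of $z\mapsto|z|^p$ gives, on every measure space,
\begin{equation}\label{naive}
\|f+g\|_p^p\leq 2^{p-1}\left(\|f\|_p^p+\|g\|_p^p\right).
\end{equation}
The constant is attained at $f=g$, whereas for $fg=0$ the constant $1$ would
do. Carbery \cite{C} asked whether, for $p\geq2$, the number $2$ in
\eqref{naive} can be lowered to $1+\Gamma$, where
$\Gamma=\|fg\|_{p/2}/(\|f\|_p\|g\|_p)$. The resulting bound is exact in both
situations.

Carlen, Frank, Ivanisvili and Lieb \cite{CFIL} showed that it can, and that
$\Gamma$ may even be replaced by the smaller quantity
\begin{equation}\label{quant}
\widetilde\Gamma:=\frac{\|fg\|_{p/2}}{(S/2)^{2/p}}\,,
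\qquad\text{where}\qquad S:=\int\left(|f|^p+|g|^p\right)d\mu\,.
\end{equation}
Their theorem covers all real $p\neq0$, with the notation
$\|f\|_p=(\int|f|^p\,d\mu)^{1/p}$. Our purpose is to give a short proof of it.

Throughout, $f$ and $g$ are measurable complex-valued functions on an arbitrary
measure space, and we assume $0<S<\infty$ so that \eqref{quant} makes sense. For
$p<0$ we put $0^p=\infty$, so in that case $fg\neq0$ almost everywhere.

\begin{theorem}[Main Theorem, \cite{CFIL}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] If $p\in(0,1]\cup[2,\infty)$, then
\begin{equation}\label{maineq}
\boxed{\ \int|f+g|^p\,d\mu\leq\bigl(1+\widetilde\Gamma\bigr)^{p-1}
\int\left(|f|^p+|g|^p\right)d\mu\,.\ }
\end{equation}
The opposite inequality holds if $p<0$, and also if $1<p<2$ and $f,g\geq0$.

\item[(ii)] Let $p\neq1,2$. Equality holds in {\rm(i)} exactly when $f=g$
almost everywhere, or when $p>0$ and $fg=0$ almost everywhere.

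\item[(iii)] Replace $\widetilde\Gamma$ by $\widetilde\Gamma^{\,r}$. Then
\eqref{maineq} fails in general if $p\geq2$ and $r>1$, or if $0<p<1$ and $r<1$.
The opposite inequality fails in general, even for positive $f$ and $g$, if
$p\in(-\infty,0)\cup(1,2]$ and $r<1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) corrects two slips in the statement of \cite[Theorem~1.1]{CFIL}
(we refer throughout to the version dated December 6, 2018). For $p<0$, failure
is asserted there for powers larger than $1$. In that range
$\widetilde\Gamma\geq1$ and $p-1<0$, so such powers give a weaker, true
inequality. The right condition is $r<1$, as in \cite[Section~4.2]{CFIL}. Also,
$p=1$ has to be left out, since then \eqref{maineq} does not involve
$\widetilde\Gamma$.
\end{remark}

The proof in \cite{CFIL} reduces the theorem to an inequality for numbers, by
way of the convexity or concavity of an implicitly defined function. Most of the
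work goes into the inequality for numbers. It is obtained by following sign
changes through ten auxiliary functions, with separate arguments for several
ranges of $p$.

As far as we know, no other proof of that inequality has appeared. Ivanisvili
and Mooney \cite{IM} found the best function of $\widetilde\Gamma$ that can
stand in \eqref{maineq}. However, as noted in \cite{IM} and \cite{CFL}, one
needs the same inequality for numbers to deduce \eqref{maineq} from their
result. Carlen, Frank and Lieb \cite{CFL} have a short argument for $N$
functions, which for $N=2$ and $p>2$ gives \eqref{maineq} with the non-optimal
power $\widetilde\Gamma^{\,2p/(3p-2)}$. The bounds for many functions or
operators in \cite{CDIMW,CIMW}, when specialized to two functions, have
$\Gamma^{p/(2p-2)}$ in place of $\widetilde\Gamma$, which is also weaker for
$p>2$. Aghajani and Kinnunen \cite{AK} give bounds in terms of other measures of
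overlap.

The proof given here has two parts. Both concern the function
\[
\Phi(t):=\bigl(1+t^{2/p}\bigr)^{p-1},
\]
defined on $[0,1]$ for $p>0$ and on $(0,1]$ for $p<0$.

\medskip

\quad Part A: We observe that $\Phi$ is concave when \eqref{maineq} is claimed
and convex when its opposite is claimed. The pointwise inequality can therefore
simply be integrated. Jensen's inequality is also the tool in \cite{CFIL} and
\cite{IM}, but applying it to $\Phi$ requires only one easy derivative.

\medskip

\quad Part B: We prove the pointwise inequality, which is the following
statement (compare \cite[Theorem~1.3]{CFIL}).

\begin{theorem}\label{numbers}
Let $p\neq0,1,2$, and let $a,b>0$ with $a\neq b$. Then
\[
\Delta(a,b):=(a^p+b^p)\,\Phi\!\left(\frac{2(ab)^{p/2}}{a^p+b^p}\right)-(a+b)^p
\]
is non-zero and has the sign of $p(p-1)(p-2)$.
\end{theorem}

The product $p(p-1)(p-2)$ is positive on $(0,1)\cup(2,\infty)$ and negative on
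$(-\infty,0)\cup(1,2)$, which accounts for the directions in
Theorem~\ref{main}. Clearly $\Delta(a,b)=0$ if $a=b>0$, or if $p>0$ and exactly
one of $a,b$ is zero.

\subsection{Restatement of Theorem \ref{numbers} in terms of hyperbolic
functions}

Put $q=1/p$ and
\begin{equation}\label{Wdef}
W(x):=(\cosh x)^{q}\left(\frac{1+(\cosh x)^{-2q}}{2}\right)^{1-q}.
\end{equation}
Since $\Delta$ is symmetric and homogeneous, we may take $a^p=e^x$ and
$b^p=e^{-x}$ with $x>0$. Then $a+b=2\cosh qx$ and $a^p+b^p=2\cosh x$, and the
argument of $\Phi$ is $1/\cosh x$. Hence
\[
\Delta(a,b)=\bigl(2W(x)\bigr)^p-(2\cosh qx)^p,
\]
which has the sign of $p\,(W(x)-\cosh qx)$. As
$(p-1)(p-2)=p^2(1-q)(1-2q)$, Theorem~\ref{numbers} is equivalent to the next
proposition.

\begin{proposition}\label{hyp}
Let $q\in\R\setminus\{0,\frac12,1\}$. For every $x>0$, the difference
$W(x)-\cosh qx$ is non-zero and has the sign of $(1-q)(1-2q)$.
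\end{proposition}

Hyperbolic variables already occur in \cite[Section~3]{CFIL}, and the plan of
counting the critical points of the ratio of the two sides comes from
\cite[Section~4]{CFIL}. The new step is to use the linear equation $y''=q^2y$,
which $\cosh qx$ solves. The Wronskian argument of Sturm's comparison theorem
\cite{S} then removes $\cosh qx$ from the problem, and only the sign of
$W''-q^2W$ matters. This expression turns out to factor, and its only factor
that can change sign is a power of $\cosh^2x$ minus an affine function of
$\cosh^2x$.

\section{Part A. \ Reduction from functions to numbers}

\begin{proposition}\label{reduction}
Theorem~\ref{numbers} implies parts {\rm(i)} and {\rm(ii)} of
Theorem~\ref{main}.
\end{proposition}

The proof uses one lemma.

\begin{lemma}[concave/convex $\Phi$]\label{con}
The function $\Phi$ is strictly concave if $p(p-1)(p-2)>0$, and strictly convex
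if $p(p-1)(p-2)<0$.
\end{lemma}

\begin{proof}
The function $\Phi$ is continuous on its domain, and for $0<t<1$,
\[
\Phi'(t)=\frac{2(p-1)}{p}\left(t^{1/p}+t^{-1/p}\right)^{p-2}.
\]
For either sign of $p$, the sum $t^{1/p}+t^{-1/p}$ is strictly decreasing on
$(0,1)$. So $\Phi'$ is strictly decreasing if $(p-1)(p-2)/p>0$, and strictly
increasing if $(p-1)(p-2)/p<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
For $p=1$ and $p=2$, inequality \eqref{maineq} is the integral of
$|f+g|^p\leq(|f|+|g|)^p$. Let $p\neq1,2$. We discard the set where $f=g=0$,
which contributes to none of the integrals, and define
\[
d\nu:=\frac{|f|^p+|g|^p}{S}\,d\mu\,,\qquad
\tau:=\frac{2|fg|^{p/2}}{|f|^p+|g|^p}\,.
\]
Then $\nu$ is a probability measure with the same null sets as $\mu$, the
function $\tau$ takes values in the domain of $\Phi$ almost everywhere, and
$\int\tau\,d\nu=\widetilde\Gamma^{\,p/2}$. For $p\in(0,1)\cup(2,\infty)$, the
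triangle inequality, Theorem~\ref{numbers} and Jensen's inequality give, in
this order,
\begin{equation}\label{chain}
\begin{split}
\int|f+g|^p\,d\mu
&\leq\int(|f|+|g|)^p\,d\mu
\leq S\int\Phi(\tau)\,d\nu\\
&\leq S\,\Phi\!\left(\int\tau\,d\nu\right)
=S\bigl(1+\widetilde\Gamma\bigr)^{p-1}.
\end{split}
\end{equation}
For $p<0$ all three inequalities are reversed. For $1<p<2$ and $f,g\geq0$, the
first is an identity and the other two are reversed. This proves (i).

Suppose that equality holds, so that all terms in \eqref{chain} are equal and
finite. By Lemma~\ref{con}, equality in the third step makes $\tau$ constant
almost everywhere. By Theorem~\ref{numbers}, equality in the second step forces
this constant to be $0$ or $1$. If it is $0$, then $p>0$ and $fg=0$ almost
everywhere. If it is $1$, then $|f|=|g|$ almost everywhere. Equality in the
first step gives $|f+g|=|f|+|g|$ almost everywhere, and so $f=g$ almost
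everywhere. Conversely, both sides of \eqref{maineq} equal $2^{p-1}S$ if $f=g$,
and both equal $S$ if $p>0$ and $fg=0$. This proves (ii).
\end{proof}

\section{Part B. \ Proof of Theorem~\ref{numbers} and sharpness}

\subsection{Proof of the inequality}

We prove Proposition~\ref{hyp}, starting with the factorization announced
above.

\begin{lemma}\label{identity}
With $c=\cosh x$ and $h(z):=z^{2q}-1-4q^2(z-1)$,
\begin{equation}\label{ode}
W''-q^2W=q(1-q)\,\frac{W}{c^2\,(1+c^{2q})^2}\;h(c^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\tanh x$ and $k=1/(1+c^{2q})$, so that $T'=c^{-2}$ and
$k'=-2qTk(1-k)$. By \eqref{Wdef} we have $W=2^{q-1}c^q(1-k)^{q-1}$, and
therefore
\[
\frac{W'}{W}=qT\bigl(1-2(1-q)k\bigr).
\]
Adding the derivative of this expression to its square, we get
\begin{align*}
\frac{W''}{W}
&=qc^{-2}\bigl(1-2(1-q)k\bigr)
+q^2T^2\Bigl[4(1-q)k(1-k)+\bigl(1-2(1-q)k\bigr)^2\Bigr]\\
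&=qc^{-2}\bigl(1-2(1-q)k\bigr)+q^2T^2\bigl[1-4q(1-q)k^2\bigr].
\end{align*}
Subtracting $q^2=q^2c^{-2}+q^2T^2$ leaves
\[
\frac{W''}{W}-q^2=q(1-q)\Bigl[c^{-2}(1-2k)-4q^2k^2T^2\Bigr].
\]
Since $1-2k=k^2(c^{4q}-1)$ and $T^2=c^{-2}(c^2-1)$, this is \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hyp}]
Consider the ratio and the Wronskian
\[
R(x):=\frac{W(x)}{\cosh qx}\,,\qquad
D(x):=R'(x)\cosh^2qx=W'(x)\cosh qx-qW(x)\sinh qx\,.
\]
We have $R(0)=1$, $D(0)=0$ and $D'=(W''-q^2W)\cosh qx$. By
Lemma~\ref{identity},
\begin{equation}\label{sign}
D'(x)\ \text{ is a positive multiple of }\ q(1-q)\,h(\cosh^2x)\,.
\end{equation}
Now $h(1)=0$ and $h'(1)=2q(1-2q)$. Thus, for small $x>0$, first $D'$, then $D$,
and then $R-1$ have the sign of $(1-q)(1-2q)$. By continuity it remains to show
that $R\neq1$ on $(0,\infty)$.

Suppose that $R(x_0)=1$ for some $x_0>0$. By Rolle's theorem, $D$ has a zero
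$x_1\in(0,x_0)$, and then $D'$ has a zero in $(0,x_1)$. If $q<0$, this
contradicts \eqref{sign}, because in that case $h(z)<0$ for all $z>1$.

If $q>0$, then $W(x)\sim2^{q-1}(\cosh x)^q\sim\frac12e^{qx}$ as $x\to\infty$,
so $R(x)\to1$. Rolle's theorem on $[x_0,\infty)$ gives another zero $x_2>x_0$
of $D$, and hence a second zero of $D'$, in $(x_1,x_2)$. By \eqref{sign}, $h$
has two distinct zeros in $(1,\infty)$, in addition to $z=1$. This is
impossible, since $h''(z)=2q(2q-1)z^{2q-2}$ never vanishes.
\end{proof}

This proves Theorem~\ref{numbers} and, by Proposition~\ref{reduction}, parts
(i) and (ii) of Theorem~\ref{main}.

\subsection{Sharpness of the exponent}

As in \cite[Section~4.2]{CFIL}, it is enough to expand around $f=g$.

\begin{proof}[Proof of part {\rm(iii)} of Theorem~\ref{main}]
On a single point of mass one, take $f=e^y$ and $g=e^{-y}$. Then
$S=2\cosh py$ and $\widetilde\Gamma=(\cosh py)^{-2/p}=1-py^2+O(y^4)$ as
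$y\to0$. Hence
\begin{align*}
\bigl(1+\widetilde\Gamma^{\,r}\bigr)^{p-1}
&=2^{p-1}\left(1-\tfrac12\,r\,p(p-1)y^2\right)+O(y^4)\,,\\
\frac{(f+g)^p}{S}=\frac{2^{p-1}(\cosh y)^p}{\cosh py}
&=2^{p-1}\left(1-\tfrac12\,p(p-1)y^2\right)+O(y^4)\,.
\end{align*}
The first quantity minus the second is $2^{p-2}p(p-1)(1-r)y^2+O(y^4)$. For
small $y\neq0$ this is negative if $p\geq2$ and $r>1$, or if $0<p<1$ and $r<1$.
It is positive if $p\in(-\infty,0)\cup(1,2]$ and $r<1$. In each case the
inequality in question is violated.
\end{proof}

\end{document}
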